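# The diameter of series connections and 2-sums of polyhedra: the exponent is 3/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borgwardt, Grewe and Lee bounded the diameter of a series connection, and later of a 2-sum, of two polyhedra by a quadratic function of the diameters of the parts. We prove a bound of order $D^{3/2}$, where $D$ bounds the diameters of the two polyhedra and of their slices at fixed values of the linking variable. We assume no simplicity, boundedness, integrality or non-revisiting property. A four-dimensional construction shows that the exponent $3/2$ is optimal in these parameters. For $k$ polyhedra sharing one variable, with $D$ the sum of these diameters, the optimal order is $D^{2-1/k}/k$ for $k$ up to about $\log_2 D$. The worst case over all $k$ is $D^2/\log D$.

## 1. Introduction

All polyhedra are pointed, and $\operatorname{diam}P$ is the diameter of the vertex-edge graph of $P$. For a matrix $M$, let $d(M)$ be the largest diameter of $\{x\ge 0: Mx=c\}$ over all right-hand sides $c$.

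The *series connection* [1] and the *2-sum* [2] are the polyhedra

$$\mathcal S=\{(x,t,y)\ge0:\ Ax=c_A,\ \ ax+t=c_a,\ \ t+by=c_b,\ \ By=c_B\},$$

$$\mathcal T=\{(x,y)\ge0:\ Ax=c_A,\ \ ax+by=c,\ \ By=c_B\},$$

where $a$ and $b$ are row vectors. Put

$$\bar A=\begin{bmatrix}A&0\\a&1\end{bmatrix},\quad \bar B=\begin{bmatrix}1&b\\0&B\end{bmatrix},\quad A'=\begin{bmatrix}A\\a\end{bmatrix},\quad B'=\begin{bmatrix}b\\B\end{bmatrix},$$

and let $m_1,m_2$ be the numbers of rows of $\bar A,\bar B$.

### Previous results

Borgwardt, Grewe and Lee [1] gave a linear bound for the parallel connection. That bound can be lowered by at most 1 (Section 6). For the series connection they gave two bounds, both under the assumption that the summands have non-revisiting paths:

* In the integral case, $\operatorname{diam}\mathcal S$ is at most $m_1+m_2$ plus the length of the range of $t$. This length is not bounded in terms of the size of the system.
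* $\operatorname{diam}\mathcal S$ is at most $d(\bar A)(d_b(\bar B)+1)$ plus linear terms, after possibly exchanging the summands. Here $d_b$ is a diameter for walks that obey a one-sided restriction on $t$.

In [2, Theorem 1] they proved, without these assumptions,

$$\operatorname{diam}\mathcal T\le d(A)(d(A')+1)+d(B)(d(B')+1)+\min\{d(A')+d(B),\,d(A)+d(B')\}+1. \tag{1}$$

This also applies to $\mathcal S$, which becomes a 2-sum when $t$ is duplicated. To my knowledge, the quadratic bound (1) is the best general bound known. Both papers raise the question of a linear bound.

### New results

Let $k\ge2$, and let $P_1,\dots,P_k$ be polyhedra with affine *height functions* $f_i$. Their *fiber product* is

$$Z=\{(x_1,\dots,x_k)\in P_1\times\dots\times P_k:\ f_1(x_1)=\dots=f_k(x_k)\}.$$

We assume $Z\neq\emptyset$. The common value of the $f_i$ is the height function of $Z$. The *slices* of $P_i$ are the nonempty sets $P_i(t)=P_i\cap f_i^{-1}(t)$. Put

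$$p_i=\operatorname{diam}P_i,\qquad \sigma_i=\max_t\operatorname{diam}P_i(t).$$

**Theorem 1.** Let $n_i=p_i+1$ and $N=\sum_i n_i$. Let $s$ be an integer with $s>\sum_{j\ne i}\sigma_j$ for every $i$. If $k=2$, then

$$\operatorname{diam}Z\le\sqrt{8\,n_1n_2\,s}+4N+5s. \tag{2}$$

For every $k\ge 2$,

$$\operatorname{diam}Z\le\frac{4sN}{k\left((2s+1)^{1/k}-1\right)}+2N+5s. \tag{3}$$

The polyhedron $\mathcal S$ is the fiber product of two polyhedra with matrices $\bar A,\bar B$ and height $t$. The polyhedron $\mathcal T$ is the fiber product of two polyhedra with matrices $A,B$ and heights $ax$ and $c-by$. In both cases the slices have matrices $A'$ and $B'$. So (2) gives the following.

**Corollary 2.** For $\mathcal S$ let $d=\max\{d(\bar A),d(\bar B),d(A'),d(B')\}$, and for $\mathcal T$ let $d=\max\{d(A),d(B),d(A'),d(B')\}$. In both cases the diameter is at most

$$\sqrt8\,(d+1)^{3/2}+13(d+1).$$

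If the two summands of $\mathcal S$ and their slices satisfy the Hirsch bound, the same estimate holds with $d=\max\{m_1,m_2\}$.

This lowers the exponent in (1) from $2$ to $3/2$, with the same parameters. It also removes the range of $t$, the quantity $d_b$ and the extra hypotheses from the series bounds of [1].

The next theorem shows that the exponent in (2) is optimal.

**Theorem 3.** For every integer $w\ge2$ there are a polygon $P_1$ and a 3-polytope $P_2$ with $p_1,p_2,\sigma_1,\sigma_2\le14w^2$ whose fiber product has diameter at least $w^3$. Up to affine isomorphism, this fiber product is both a series connection and a 2-sum of $P_1$ and $P_2$.

We also determine the order of growth for repeated series connection along one variable. Let $\Delta_k(D)$ be the largest diameter of a fiber product of $k$ polyhedra with $\sum_i(p_i+\sigma_i+1)\le D$.

**Theorem 4.** For $k\ge2$ and every integer $D\ge44\cdot2^k$,

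$$\frac1{2400}\cdot\frac{D^{2-1/k}}k\ \le\ \Delta_k(D)\ \le\ 15\cdot\frac{D^{2-1/k}}k .$$

Moreover, $\max_k\Delta_k(D)=\Theta(D^2/\log D)$.

The lower bounds concern the diameters of the actual summands and all their slices. They do not decide whether there is a linear bound in the possibly larger quantities $d(\cdot)$; see Section 6.

## 2. Faces of a fiber product

Edges may be rays. An edge is *horizontal* if the height is constant on it. The *skeleton* of a polyhedron is the union of its vertices and edges. We use three elementary facts. The first two are standard properties of the intersection of a polyhedron with an affine subspace.

**(F1)** The faces of $Z$ are the nonempty sets $Z\cap(F_1\times\dots\times F_k)$, with $F_i$ a face of $P_i$. The smallest face containing $(x_1,\dots,x_k)$ is obtained by letting $F_i$ be the smallest face containing $x_i$. We call this tuple $(F_1,\dots,F_k)$ the *type* of that face of $Z$. Distinct faces have distinct types.

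**(F2)** The vertices of a slice $P(t)$ are the vertices of $P$ of height $t$, together with the points of height $t$ on non-horizontal edges of $P$.

**(F3)** A point $(x_1,\dots,x_k)\in Z$ of height $t$ is a vertex of $Z$ if and only if every $x_i$ is a vertex of $P_i(t)$ and some $x_i$ is a vertex of $P_i$.

To prove (F3), let $v$ be a vertex of $P_i$ of height $t$. Then

$$Z_{i,v}=\{z\in Z:x_i=v\}\cong\prod_{j\ne i}P_j(t)$$

is a face of $Z$ or is empty. This gives the "if" part. Conversely, a vertex of $Z$ is a vertex of $Z(t)=\prod_iP_i(t)$. If no $x_i$ were a vertex of $P_i$, then by (F2) all the $x_i$ would be interior to non-horizontal edges. The point would then be interior to a segment in $Z$, which is impossible.

A *label* is a pair $(i,v)$ with $v$ a vertex of $P_i$. A vertex of $Z$ *carries* this label if it lies in $Z_{i,v}$. By (F3), every vertex of $Z$ carries a label. Diameters add under Cartesian products, so

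$$\text{two vertices of } Z \text{ with a common label are at distance at most } s-1. \tag{4}$$

For $k=2$ and simple polyhedra, (F3) and (4) appear in [2].

## 3. The upper bound

We choose one path in each factor and synchronize these paths with the mountain-climbing theorem. The resulting walk may be very long. However, every stretch of it uses many labels, and one application of (4) skips all later occurrences of all those labels.

### 3.1 Mountain climbing

The following lemma is classical [3, 4, 5]. We include the usual parity proof, since we need to allow constant pieces.

**Lemma 5.** Let $\alpha<\beta$. Let $\varphi_1,\dots,\varphi_k:[0,1]\to[\alpha,\beta]$ be continuous and piecewise linear, with $\varphi_i(0)=\alpha$ and $\varphi_i(1)=\beta$. Then there are continuous piecewise linear maps $\theta_i:[0,1]\to[0,1]$, fixing $0$ and $1$, such that $\varphi_1\circ\theta_1=\dots=\varphi_k\circ\theta_k$.

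*Proof.* By induction it suffices to treat $k=2$. The set $\Omega=\{(u,v):\varphi_1(u)=\varphi_2(v)\}$ is a finite union of polytopes. We must show that $(0,0)$ and $(1,1)$ lie in the same component.

Suppose first that the values of $\varphi_1,\varphi_2$ at their interior breakpoints are all distinct and lie in $(\alpha,\beta)$. Then $\Omega$ is a finite graph in which $(0,0)$ and $(1,1)$ have degree 1 and all other nodes have degree 2. So these two points are connected.

In general, approximate $(\varphi_1,\varphi_2)$ uniformly by such pairs. By compactness, the corresponding sets eventually lie in any given neighborhood of $\Omega$. The components of $\Omega$ have pairwise disjoint open neighborhoods, so the two points lie in the same component. ∎

### 3.2 A connected subcomplex

Let $I=\bigcap_if_i(P_i)$, the set of heights attained on $Z$. If $I$ is a single point, then $Z$ is a product of slices and $\operatorname{diam}Z\le\sum_i\sigma_i\le2s$, so Theorem 1 holds.

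Otherwise, choose $\alpha<\beta$ in $I$ such that $[\alpha,\beta]$ contains every element of $I$ that is the height of a vertex of some $P_i$.

For each $i$, take a vertex of $P_i(\alpha)$ and a vertex of $P_i(\beta)$. Each of these points is a vertex of $P_i$ or is joined to one by part of an edge. Hence they are joined by a simple arc in the skeleton that contains at most $n_i$ vertices of $P_i$. Let $\gamma_i$ be the subarc from its last point of height $\alpha$ to the next point of height $\beta$. All interior points of $\gamma_i$ have heights in $(\alpha,\beta)$.

Prolong the first and last segments of $\gamma_i$ to full edges. This adds only points below height $\alpha$ at one end and above height $\beta$ at the other. The result is a simple path $\Gamma_i$ of edges of $P_i$, possibly starting or ending with a ray, and $\Gamma_i\cap f_i^{-1}([\alpha,\beta])=\gamma_i$. By the choice of $\alpha$ and $\beta$,

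$$\text{every vertex of }\Gamma_i\text{ with height in } I\text{ lies on }\gamma_i. \tag{5}$$

Call a label $(i,v)$ *good* if $v\in\gamma_i$. There are at most $n_i$ good labels with index $i$.

Apply Lemma 5 to the heights along the arcs $\gamma_i$. We obtain a curve in $Z\cap\prod_i\gamma_i$ that projects onto each $\gamma_i$. Let $C$ be the connected component of $Z\cap\prod_i\Gamma_i$ containing this curve. By (F1), $C$ is a union of faces of $Z$. It has three properties.

* **(C1)** Any two vertices of $C$ are joined by an edge path in $C$. Indeed, each face has a connected graph, and two faces that meet share a vertex.
* **(C2)** Every label carried by a vertex of $C$ is good, by (5).
* **(C3)** Every good label $(i,v)$ is carried by a vertex of $C$. Indeed, the curve has a point with $x_i=v$, and the smallest face containing that point lies in $C\cap Z_{i,v}$.

**Lemma 6.** Every vertex of $Z$ is within distance $2s+N$ of a vertex of $C$.

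*Proof.* By (C3) and (4), it suffices to reach a vertex with a good label in at most $s+N$ steps. After renumbering, the given vertex carries a label $(1,v)$. Its height $t$ lies in $[\alpha,\beta]$.

For each $j\ge2$, choose a vertex $y_j$ of $P_j(t)$ on $\gamma_j$. To find one, take any point of height $t$ on $\gamma_j$. If it is interior to a horizontal edge, replace it by an endpoint of that edge. By (4), we reach the vertex $(v,y_2,\dots,y_k)$ in fewer than $s$ steps. If some $y_j$ is a vertex of $P_j$, we are done.

Otherwise each $y_j$ is interior to a non-horizontal edge $e_j\subseteq\Gamma_j$. The closed interval $J=\bigcap_{j\ge2}f_j(e_j)$ contains $t$ in its interior. (For $k=2$ this is the "band" of [2].) The face

$$F=Z\cap(P_1\times e_2\times\dots\times e_k)$$

projects isomorphically onto the slab $P_1\cap f_1^{-1}(J)$. There are two cases.

*Case 1: $f_1(P_1)$ contains an endpoint $\tau$ of $J$.* Walk in the skeleton of $P_1$ from $v$ to a vertex of $P_1(\tau)$, using at most $p_1$ edges and one partial edge. Stop the first time the height is an endpoint of $J$. This is an edge path in the slab, so it lifts to an edge path in $F$ of length at most $n_1$. At its last vertex, some coordinate $x_j$ is an endpoint of $e_j$. By (5), the label $(j,x_j)$ is good.

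*Case 2: $f_1(P_1)$ contains no endpoint of $J$.* Then $f_1(P_1)\subseteq J$, so $F\cong P_1$ and $I=f_1(P_1)$. Take any vertex $v'$ of $\Gamma_1$. By (5), the label $(1,v')$ is good, and we reach it inside $F$ in at most $p_1$ steps. ∎

### 3.3 Shortening paths

**Lemma 7.** Consider a simple edge path in $C$ with $s$ edges. Suppose its vertices carry exactly $\kappa_i$ distinct labels with index $i$. Then

$$\prod_{i=1}^k(2\kappa_i+1)\ge2s+1.$$

*Proof.* The projection of the path to $P_i$ is a connected subset of $\Gamma_i$. If it contains a vertex $v$ of $P_i$, then the path meets the face $Z_{i,v}$, and therefore has a vertex in that face. So the projection contains exactly $\kappa_i$ vertices of $P_i$. Since $\Gamma_i$ is a simple path, the projection meets the interiors of at most $\kappa_i+1$ edges.

The vertices and edges of our path thus have at most $\prod_i(2\kappa_i+1)$ possible types. They are $2s+1$ distinct faces, so (F1) gives the claim. ∎

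**Lemma 8.** Any two vertices of $C$ are at distance at most $2sR+s$ in $Z$, for some integer $R\ge0$ such that $R=0$ or

$$2s+1\le\prod_{i=1}^k\left(1+\frac{2n_i}R\right). \tag{6}$$

*Proof.* By (C1), the two vertices are joined by a simple path $z_0,\dots,z_L$ in $C$. We proceed in rounds, starting with $b_1=0$. Round $r$ takes place if $b_r+s\le L$, and is defined as follows.

* Let $\mathcal L_r$ be the set of labels carried by $z_{b_r},\dots,z_{b_r+s}$.
* Let $b_r'$ be the largest index such that $z_{b_r'}$ carries a label in $\mathcal L_r$. Every vertex carries a label, so $b'_r\ge b_r+s$.
* Put $b_{r+1}=b_r'+1$.

We can go from $z_{b_r}$ to $z_{b_r'}$ by following at most $s$ edges of the path and then applying (4) once. This takes at most $2s-1$ steps. If $b_r'<L$, one more step reaches $z_{b_{r+1}}$. After the last round, fewer than $s$ edges remain. So if there are $R$ rounds, the distance is at most $2sR+s$.

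By the maximality of $b'_r$, the sets $\mathcal L_r$ are pairwise disjoint. By (C2), they consist of good labels. Hence, if $\mathcal L_r$ contains $\kappa_{ri}$ labels with index $i$, then $\sum_r\kappa_{ri}\le n_i$. Lemma 7 and Hölder's inequality give

$$R\,(2s+1)^{1/k}\le\sum_{r=1}^R\prod_{i=1}^k(2\kappa_{ri}+1)^{1/k}\le\prod_{i=1}^k(2n_i+R)^{1/k}.$$

For $R\ge1$ this is (6). ∎

### 3.4 Proof of Theorem 1

By Lemmas 6 and 8, any two vertices of $Z$ are at distance at most $2sR+2N+5s$, with $R$ as in Lemma 8. We may assume $R\ge1$.

For $k=2$, inequality (6) reads $sR^2\le NR+2n_1n_2$. Hence $R\le N/s+\sqrt{2n_1n_2/s}$, which gives (2).

For general $k$, inequality (6) and the AM–GM inequality give $(2s+1)^{1/k}\le1+2N/(kR)$. Solving for $R$ gives (3). ∎

## 4. The construction

**Proposition 9.** Let $K\ge1$ and $\mu_1,\dots,\mu_k\ge2$ be integers, and put $c_i=\mu_1\cdots\mu_i$. There are a polygon $P_1$ and 3-polytopes $P_2,\dots,P_k$, with heights in $[0,1]$, such that

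$$p_1=K\mu_1+2,\qquad\sigma_1=1,$$

$$p_i+1\le6K\mu_i+8c_i,\qquad\sigma_i\le3c_i\qquad(i\ge2),$$

and $\operatorname{diam}Z\ge Kc_k$.

Each $P_i$ with $i\geq 2$ is a tube with $K$ stages. A stage has two barriers, and each barrier is expensive to pass except at one gate. The two gates are on opposite sides of the tube. The only short route between them moves up and down many times through an interval of heights. The earlier factors make each such move expensive in $Z$.

In every factor the height is the last coordinate $t$. Choose nondegenerate closed intervals $J_{i,\nu}\subset(0,1)$, for $1\le i\le k$ and $1\le\nu\le K$, such that

* $J_{i-1,\nu}$ lies in the interior of $J_{i,\nu}$, and
* $J_{k,1},\dots,J_{k,K}$ are disjoint and in increasing order.

Let $\rho$ be a positive, concave, piecewise linear function on $[0,1]$ with exactly $\mu_1$ breakpoints in the interior of each $J_{1,\nu}$, and no other breakpoints. Put

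$$P_1=\{(y,t):0\le t\le1,\ |y|\le\rho(t)\}.$$

This polygon has $2K\mu_1+4$ vertices and its slices are segments. So $p_1=K\mu_1+2$ and $\sigma_1=1$.

### 4.1 The polytope $P_i$ for $i\ge2$

Fix $i\geq2$ and write

$$\mu=\mu_i,\qquad c=c_{i-1},\qquad J_{i,\nu}=[l_\nu,r_\nu],\qquad J_{i-1,\nu}=[a_\nu,b_\nu].$$

The *main heights* are $0$, $1$ and all the numbers $l_\nu,a_\nu,b_\nu,r_\nu$. The *lower* and *upper barriers* of stage $\nu$ are $[l_\nu,a_\nu]$ and $[b_\nu,r_\nu]$.

Let $m=(2\mu+1)c$. Since $\mu,c\ge2$, we have $m+2\le3\mu c$. Split $\{1,\dots,m\}$ into consecutive *groups* of size $c$, numbered $1,\dots,2\mu+1$. Put

$$g_j=(1,j)\in\mathbb R^2\quad(0\le j\le m+1),\qquad G=\sum_{j=0}^{m+1}[0,g_j],$$

where sums of sets are Minkowski sums.

Define continuous functions $\lambda_0,\dots,\lambda_{m+1}$ on $[0,1]$, each affine between consecutive main heights, as follows.

* If $j$ is in an odd group, $\lambda_j$ is $0$ at every $a_\nu$ and $1$ at the other main heights.
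* If $j$ is in an even group, $\lambda_j$ is $0$ at every $b_\nu$ and $1$ at the other main heights.
* $\lambda_0(t)=\lambda_{m+1}(t)=\Lambda(2-t^2)$ at every main height $t$, where $\Lambda$ is a large constant.

Let $\psi\geq 0$ be continuous on $[0,1]$ and zero outside the interiors of the barriers. On each barrier, let $\psi$ be concave and piecewise linear with exactly $\mu c$ interior breakpoints.

Let $\varepsilon(t)=(-1)^\nu$ on the lower barrier of stage $\nu$, let $\varepsilon(t)=(-1)^{\nu+1}$ on its upper barrier, and let $\varepsilon(t)=1$ elsewhere. Define

$$Y(t)=\sum_{j=0}^{m+1}\lambda_j(t)[-g_j,g_j]+\psi(t)\varepsilon(t)G,\qquad P_i=\{(y,t):0\le t\le1,\ y\in Y(t)\}.$$

We identify $Y(t)$ with the slice $P_i(t)$.

**Convexity.** The lines $g_j^\perp$ cut the plane into $2(m+2)$ open *sectors*. Let $U$ consist of one nonzero vector on each boundary ray. All edges of $Y(t)$ are parallel to vectors $g_j$. Hence $Y(t)$ is defined by the inequalities $\langle u,y\rangle\le H(u,t)$ for $u\in U$, where

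$$H(u,t)=\sum_j\lambda_j(t)\,|\langle u,g_j\rangle|+\psi(t)\sum_j\max\{0,\varepsilon(t)\langle u,g_j\rangle\}$$

is its support function.

For each $u\in U$, the function $H(u,\cdot)$ is continuous and piecewise linear, and it is concave between consecutive main heights. Also $|\langle u,g_0\rangle|+|\langle u,g_{m+1}\rangle|>0$. So we can fix $\Lambda$ so large that, for all $u\in U$, the slope of $H(u,\cdot)$ strictly decreases at every main height in $(0,1)$. Then each $H(u,\cdot)$ is concave, and $P_i$ is a 3-polytope.

Its slices have at most $2(m+2)$ edges, so $\sigma_i\le m+2\le3c_i$.

**Lanes.** For a sector $S$ and $u\in S$, the maximizer of $\langle u,\cdot\rangle$ on $Y(t)$ is

$$y_S(t)=\sum_j\operatorname{sign}\langle u,g_j\rangle\,\lambda_j(t)g_j+\psi(t)\sum_{j:\ \varepsilon(t)\langle u,g_j\rangle>0}\varepsilon(t)g_j. \tag{7}$$

Call the polygonal curve $\{(y_S(t),t):0\le t\le1\}$ a *lane*. The points on lanes are exactly the vertices of slices. By (F2), each lane is therefore an edge path of $P_i$, whose vertices are its ends and its bends. Every vertex and every non-horizontal edge of $P_i$ lies on a lane.

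The lanes inherit the cyclic order of the sectors. The *position* of a lane is the number of indices $j$ with $\langle u,g_j\rangle>0$. There is one lane of position $0$ and one of position $m+2$. Going from the first to the second in one direction crosses $g_0^\perp,\dots,g_{m+1}^\perp$ in this order. The other direction crosses them in reverse order.

So neighboring lanes of positions $h$ and $h+1$ are separated by $g_j^\perp$ with $j=h$ or $j=m+1-h$. For $1\le h\le m$, these two indices lie in groups of the same parity, because the number of groups is odd.

We record three properties.

* **(L1)** Every lane has a vertex at every main height. At a main height $t$, every edge of $Y(t)$ is an edge of $P_i$.

  This is clear for $t\in\{0,1\}$. At the other main heights, $H(u,\cdot)$ has a strict break for each $u\in U$. Since $H(u,t)=\langle u,y_S(t)\rangle$ for $u$ on the boundary of $S$, every lane bends there. The edge of $Y(t)$ with normal $u$ is the intersection of $P_i$ with the two supporting planes given by the adjacent pieces of $H(u,\cdot)$.

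* **(L2)** In each barrier exactly one lane, its *gate*, has no bend in the interior of the barrier. Every other lane bends at all $\mu c$ interior breakpoints of $\psi$. There are no other bends away from the main heights.

  Indeed, the last sum in (7) vanishes only when it is empty. The gate has position $0$ if $\varepsilon=1$, and position $m+2$ if $\varepsilon=-1$. Thus the two gates of a stage are opposite, and the upper gate of stage $\nu$ is the lower gate of stage $\nu+1$.

* **(L3)** Let $t\in J_{i,\nu}$. Neighboring lanes of positions $h$ and $h+1$ meet at height $t$ exactly when $h$ is in an odd group and $t=a_\nu$, or $h$ is in an even group and $t=b_\nu$. Otherwise they pass through the two ends of an edge of $Y(t)$. The lanes through any one point are consecutive.

  Indeed, by (7), lanes separated by $g_j^\perp$ differ by $\pm(2\lambda_j(t)+\psi(t))g_j$. The lanes through a vertex of $Y(t)$ correspond to the sectors in its normal cone.

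### 4.2 The diameter of $P_i$

We construct a short walk that has a vertex at every main height. Start at height $0$ on the lower gate of stage 1, and take one edge to height $l_1$. In stage $\nu$, move around the tube from the lower gate to the upper gate as follows.

1. Follow the lower gate from $l_\nu$ to $a_\nu$. This is one edge.
2. Move to a neighboring lane along one edge of $Y(a_\nu)$.
3. Pass the $2\mu+1$ groups in turn. By (L3), an odd group is passed without moving at height $a_\nu$, and an even group is passed without moving at height $b_\nu$. Between consecutive groups, use one lane edge to switch between these heights. This takes $2\mu$ edges and ends at height $a_\nu$.
4. Move to the upper gate along one edge of $Y(a_\nu)$.
5. Follow that lane through $b_\nu$ and $r_\nu$ to the next main height. This takes three edges.

The walk has length $K(2\mu+6)+1$. From any vertex of $P_i$, we reach a main height in at most $\mu c$ steps along a lane. By (L1), we then reach the walk in at most $m+2$ steps within the slice. Hence

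$$p_i+1\le K(2\mu+6)+2+2(\mu c+m+2)\le6K\mu_i+8c_i.$$

### 4.3 The diameter of $Z$

A *crossing* of an interval $[l,r]$ is a simple arc in the skeleton of $Z$ whose ends have heights $l$ and $r$, and whose other points have heights in $(l,r)$. Its *weight* is the number of vertices of $Z$ in its interior. Every simple arc in the skeleton that attains both heights $l$ and $r$ contains a crossing.

**Lemma 10.** Every crossing of $J_{i,\nu}$ has weight at least $c_i$.

*Proof.* Let $\omega$ be a crossing of $J_{i,\nu}$, oriented upward. For $\tau$ in the interior of $J_{i,\nu}$, let $z(\tau)$ be the first point of $\omega$ of height $\tau$. This point is a vertex of $Z$ or lies on a non-horizontal edge. By (F2), it is a vertex of $Z(\tau)=\prod_jP_j(\tau)$. So each of its coordinates is a vertex of the corresponding slice. By (F3), $z(\tau)$ is a vertex of $Z$ as soon as one coordinate is a vertex of its factor.

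We use induction on $i$. For $i=1$, let $\tau$ be one of the $\mu_1$ breakpoints of $\rho$ in $J_{1,\nu}$. Both vertices of $P_1(\tau)$ are vertices of $P_1$, so $z(\tau)$ is a vertex of $Z$. The weight is therefore at least $\mu_1=c_1$.

Now let $i\ge2$, with the notation of Section 4.1. Suppose that in one of the two barriers of stage $\nu$, the $i$-th coordinate of $z(\tau)$ is off the gate at all $\mu c$ interior breakpoints $\tau$ of $\psi$. By (L2), all these points are vertices of $Z$, and we are done.

Otherwise the interior of $\omega$ contains two points, one in the interior of each barrier, whose $i$-th coordinates lie on the respective gates. Let $\omega'$ be the subarc between them, oriented from the gate of position $0$ to the gate of position $m+2$.

We follow the coordinate $x_i$ along $\omega'$. On a non-horizontal edge of $Z$, it moves on a straight segment and is always a vertex of its slice, so it moves along one lane. A horizontal edge of $Z$ is an edge of a product of slices. On such an edge, $x_i$ either stays at a vertex of $Y(t)$ or traverses one edge of $Y(t)$.

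By (L3), we can therefore keep track of a current lane for $x_i$, which changes by finitely many *steps* between neighboring lanes. Each step is of one of two kinds.

* A *paid* step is made by traversing a horizontal edge of $Z$. Distinct paid steps use distinct edges.
* A *free* step is made at a vertex of $Z$ at which both lanes pass through $x_i$.

The position goes from $0$ to $m+2$ and changes by $\pm1$ at each step. For $1\le h\le m$, let *step $h$* be the first step from position $h$ to position $h+1$. These steps occur in increasing order of $h$. By (L3), if step $h$ is free, it occurs at height $a_\nu$ when $h$ is in an odd group, and at height $b_\nu$ when $h$ is in an even group.

For $1\le q\le\mu$, let $\omega_q$ be the subarc from the start of the first step of group $2q-1$ to the end of the last step of group $2q$, with its final point removed. These $\mu$ half-open arcs are pairwise disjoint. Each contains at least $c$ vertices of $Z$:

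* If one of the two groups has only paid steps, then $\omega_q$ contains the initial vertices of the $c$ corresponding edges.
* Otherwise both groups have a free step, so the closure of $\omega_q$ attains both heights $a_\nu$ and $b_\nu$. It therefore contains a crossing of $J_{i-1,\nu}$. By induction this crossing has at least $c$ interior vertices, and they lie in $\omega_q$.

So $\omega$ has weight at least $\mu c=c_i$. ∎

A shortest path in $Z$ from a vertex of height $0$ to a vertex of height $1$ contains a crossing of each of the $K$ disjoint intervals $J_{k,\nu}$. By Lemma 10, it has at least $Kc_k$ interior vertices. This proves Proposition 9. ∎

## 5. Proofs of Theorems 3 and 4

**Proof of Theorem 3.** Apply Proposition 9 with $k=2$ and $K=\mu_1=\mu_2=w$. Then

$$p_1=w^2+2,\qquad p_2<14w^2,\qquad\sigma_1=1,\qquad\sigma_2\le3w^2,\qquad\operatorname{diam}Z\ge w^3.$$

Using facet slacks as coordinates, write $P_1\cong\{x\ge0:Ax=c_A\}$ and $P_2\cong\{y\ge0:By=c_B\}$. Write their heights as $c_a-ax$ and $c_b-by$. The heights are nonnegative, so introducing them as a variable $t\ge0$ changes neither polytope. Thus $Z$ has the form $\mathcal S$. Eliminating $t$ gives the form $\mathcal T$, with linking equation $ax-by=c_a-c_b$. ∎

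**Proof of Theorem 4.** For the upper bound, apply (3) with $s=D$ and $N\le D$:

$$\Delta_k(D)\le\frac{4D^2}{k(D^{1/k}-1)}+7D. \tag{8}$$

If $D\ge2^k$, then $D^{1/k}-1\ge D^{1/k}/2$ and $D^{1-1/k}\ge2^{k-1}\ge k$. So the right side of (8) is at most $15D^{2-1/k}/k$.

For the lower bound, put $E=D/44\ge2^k$ and $\mu=\lfloor E^{1/k}\rfloor\ge2$. Start with all $\mu_i=\mu$ and raise them to $\mu+1$ one at a time. Each change multiplies $c_k$ by at most $3/2$. Since $\mu^k\le E<(\mu+1)^k$, some choice satisfies $\frac23E\le c_k\le E$.

For this choice let $T=\sum_i\mu_i$. Then $T\le c_k\le E$ and $T\le\frac32kD^{1/k}$. Take

$$K=\left\lfloor\frac D{12T}\right\rfloor\ge\frac D{24T}.$$

Since $\sum_ic_i\le2c_k$, the polytopes of Proposition 9 satisfy

$$\sum_i(p_i+\sigma_i+1)\le6KT+22c_k\le D,$$

and

$$\operatorname{diam}Z\ge Kc_k\ge\frac{D}{36kD^{1/k}}\cdot\frac D{66}\ge\frac{D^{2-1/k}}{2400\,k}.$$

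Finally, $k(D^{1/k}-1)\ge\ln D$. So (8) gives $\Delta_k(D)\le4D^2/\ln D+7D$ for every $k$. For large $D$ and $k=\lfloor\log_2(D/44)\rfloor$, the quantity $D^{1/k}$ is bounded, and the lower bound above is $\Omega(D^2/\log D)$. ∎

## 6. Concluding remarks

**The parallel connection.** The bound $d(\bar A)+d(\bar B)+2$ of [1] cannot be lowered by more than 1. Take $A=B=(1,1,1)$ and $a=b=(1,1,0)$. Every nonempty polyhedron with matrix $\bar A$ or $\bar B$ is a triangle or a point, so $d(\bar A)=d(\bar B)=1$. One of their parallel connections is the simple 4-polytope

$$\{(x,y)\in\mathbb R^2_{\ge0}\times\mathbb R^2_{\ge0}:\ x_1+x_2\le2,\ \ y_1+y_2\le2,\ \ x_1+x_2+y_1+y_2\le3\}.$$

Its vertices $(1,0;2,0)$ and $(0,2;0,1)$ share only one facet, so their distance is at least 3.

**What remains open.** The quantities $d(\cdot)$ maximize over the right-hand sides of all rows, while Theorem 3 keeps $c_A$ and $c_B$ fixed. So a linear bound in terms of $d(\cdot)$ is not excluded; Corollary 2 gives the exponent $3/2$ for that version of the problem. Theorem 3 shows that any smaller exponent must use more information than the diameters of the two summands and all their slices.
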